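\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\inprod}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\norm}[1]{\left\Vert #1 \right\Vert}
\newcommand{\dfn}[1]{\textbf{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}

\allowdisplaybreaks[3]
\numberwithin{equation}{section}

\title{Magnitude of metric spaces of $p$-negative type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
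  Magnitude is an invariant which measures the effective number of
  points of a compact metric space. On spaces of negative type it is
  lower semicontinuous, but it can be infinite or discontinuous. This
  paper treats spaces of $p$-negative type for $p>1$, among them all
  subsets of $L_p$ for $1<p\le 2$. It is proved that the magnitude of
  such a space is bounded by a Wills functional, up to a factor
  depending only on $p$. Consequently its upper magnitude dimension
  equals its upper Minkowski dimension, and if the space is doubling
  then its magnitude is comparable to a covering number. It is also
  proved that, under a uniform doubling condition, magnitude is
  Gromov--Hausdorff continuous at every space of Hausdorff dimension
  less than $p-1$, and that this threshold is optimal for every $p$.
  Finally, a conjecture of Meckes characterizing the convex subsets of
  $L_1$ with finite magnitude is disproved.
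\end{abstract}

\maketitle

\section{Introduction} \label{S:intro}

The magnitude of a finite metric space was defined by Leinster
\cite{Leinster}, and its extension to compact spaces was put on a firm
footing by Meckes \cite{M13}. For a finitely supported signed measure
$\nu$ on a metric space $(A,d)$, write
\[
Z(\nu) = \sum_{x,y} e^{-d(x,y)} \nu(x)\nu(y).
\]
The space is \dfn{positive definite} if $Z(\nu)>0$ whenever $\nu\neq0$,
and in that case its \dfn{magnitude} is
\[
\abs{A} = \sup_{\nu \neq 0} \frac{\nu(A)^2}{Z(\nu)}.
\]
Allowing only positive $\nu$ gives the \dfn{maximum diversity}
$\abs{A}_+$. In \cite{M13} this definition is reconciled with the other
proposed ones, and two kinds of regularity are established. The first
is that magnitude is lower semicontinuous for the Gromov--Hausdorff
distance \cite[Theorem 2.6]{M13}. The second is that a compact subset
of $\ell_p^n$, $p\le2$, with its metric possibly raised to a power less
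than $1$, has finite magnitude, which grows under dilation with exponent
at most the dimension of the ambient space
\cite[Theorems 4.3 and 4.4]{M13}. The purpose of this paper is to
strengthen both results.

Finiteness and growth have been studied a good deal since. Compact
subsets of finite-dimensional positive definite normed spaces have
finite magnitude \cite[Proposition 4.13]{LM17}. In Euclidean space
$\abs{A}\le \kappa_n\abs{A}_+$, with $\kappa_n$ depending on the
dimension, and the growth exponent of magnitude is exactly the Minkowski
dimension of $A$ \cite[Sections 6 and 7]{M15}. In infinite dimensions,
magnitude is finite when the convex hull has finite first intrinsic
volume, in Hilbert space \cite{M20} and more generally in $L_1$
\cite{M23}. On the other hand, a compact subset of $\ell_1$ can have
infinite magnitude \cite{LM23}, and Pendyala \cite{Pendyala} recently
found a space of negative type with Minkowski dimension zero and
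infinite magnitude dimension.

Less is known about continuity. For the Gromov--Hausdorff distance,
magnitude is continuous on the class where $\abs{A}=\abs{A}_+$
\cite[Corollary 2.12]{M13}. On the class of all finite spaces it is
nowhere continuous \cite{KRY}, though approximately continuous in a
measure-theoretic sense \cite{Yoshinaga}. Inside a fixed
finite-dimensional positive definite normed space it is continuous on
convex bodies with interior \cite[Theorem 4.15]{LM17}, and at finite
subsets. The latter fact was conjectured in \cite{KRY}, and proved by
Kali\v{s}nik and Le\v{s}nik \cite{KL} for $\ell_1^n$ and by Pendyala
\cite[Theorem 5.1]{Pendyala} in general. It is discontinuous at a sphere
in $\ell_2^3$ \cite[Example 2.3]{GGL} and at certain convex subsets of
$\ell_1^3$ \cite[Section 5]{Pendyala}.

Here the finite-dimensional ambient space is replaced by an intrinsic
hypothesis. A metric space has \dfn{$p$-negative type} if $(A,d^{p/2})$
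is isometric to a subset of a Hilbert space. The case $p=1$ is negative
type. The condition becomes stronger as $p$ increases \cite{Schoenberg},
so for $p\ge1$ it makes every dilate of $A$ positive definite
\cite[Theorem 3.3]{M13}. When $1\le p\le2$, the space $L_p$ has
$p$-negative type \cite{Schoenberg}. If $(A,d)$ has negative type and
$0<\beta<1$, then $(A,d^\beta)$ has $(1/\beta)$-negative type.

The first main result, Theorem \ref{T:Wills}, states that a compact
space of $p$-negative type with $p>1$ satisfies
\[
\abs{A} \le C_p W_p(A),
\]
where $W_p(A)$ is the Wills functional of the copy of $(A,d^{p/2})$ in
Hilbert space and $C_p$ depends on $p$ alone. In terms of the covering
numbers $N(A,\eps)$ this has three consequences.
\begin{itemize}
\item If $\log N(A,\eps)=O(\eps^{-r})$ for some $r<p$, then
  $\abs{A}<\infty$. For subsets of $\ell_p$, $1<p\le2$, no exponent
  $r>p$ suffices.
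\item The upper magnitude dimension of $A$ is its upper Minkowski
  dimension. If these are finite, the lower dimensions agree too.
\item If $A$ is doubling, then $\abs{A}$, $\abs{A}_+$ and $N(A,1)$ agree
  up to factors depending only on $p$ and the doubling constant.
\end{itemize}
The same inequality yields a counterexample to Meckes's conjecture
\cite[Conjecture 1.5]{M23} that a compact convex subset of $L_1$ has
finite magnitude only if its first Holmes--Thompson intrinsic volume is
finite.

The second main result, Theorem \ref{T:cont}, upgrades lower
semicontinuity to continuity. Among compact spaces of $p$-negative type
with a common doubling constant, magnitude is Gromov--Hausdorff
continuous at every space of Hausdorff dimension less than $p-1$. For
each $p>1$ there are points of discontinuity of every larger dimension.
In Euclidean space, this extends continuity from finite sets to all
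compact sets of Hausdorff dimension less than $1$. The hypothesis $p>1$
is essential throughout. In particular, the theorem does not contain the
results of \cite{KL,Pendyala} for spaces such as $\ell_1^n$.

Section \ref{S:bound} proves the upper bound and its consequences, and
Section \ref{S:cont} proves the continuity theorem. Section
\ref{S:examples} contains the counterexample to Meckes's conjecture,
followed by examples which show that the exponents above are optimal.

\section*{Notation, terminology, and conventions}

From now on $p>1$ and $\alpha=1/p$. The space $(A,td)$ is denoted by
$tA$. Measures are signed and, unless stated otherwise, finitely
supported. Admitting all finite Borel measures does not change $\abs{A}$
or $\abs{A}_+$ \cite[Theorem 2.4]{M13}. The letters $C,c$ denote positive
constants which may change from line to line.

The \dfn{covering number} $N(A,\eps)$ is the least number of sets of
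diameter at most $\eps$ which cover $A$. The upper and lower
\dfn{Minkowski dimensions} are the upper and lower limits of
$\log N(A,1/t)/\log t$ as $t\to\infty$. The upper and lower
\dfn{magnitude dimensions} are those of $\log\abs{tA}/\log t$.

A set is \dfn{$r$-separated} if distinct points of it are more than $r$
apart. A space is \dfn{$K$-doubling} if, for all $r$, each subset of
diameter at most $r$ is covered by $K$ sets of diameter at most $r/2$. In
such a space an $r$-separated set has at most $K^2R^{\log_2K}$ points in
any ball of radius $Rr$, $R\ge1$. This bound will be used without
comment to sum rapidly decreasing functions over separated sets.

A finite space $B$ of $p$-negative type will be identified with a subset
of some $\R^n$ in such a way that
\[
d(x,y)^p=\norm{x-y}^2,
\]
where $\norm{\cdot}$ is the Euclidean norm. The symbols $Z$ and
$\abs{B}$ always refer to $d$. Let $g$ be a standard Gaussian vector in
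$\R^n$, and let $\gamma_x(v)=(2\pi)^{-n/2}e^{-\norm{v-x}^2/2}$ be the
density of $x+g$. The \dfn{Gaussian width} and the \dfn{Wills
functional} of a finite set $B\subseteq\R^n$ are
\[
w(B)=\E\max_{x\in B}\inprod{g}{x},
\qquad
W(B)=\int_{\R^n}\max_{x\in B}\gamma_x(v)\,dv
=\E\max_{x\in B}e^{\inprod{g}{x}-\norm{x}^2/2}.
\]
Both depend only on the distances in $B$. Up to scaling, the integral is
Hadwiger's formula \cite{Hadwiger} for the sum of the intrinsic volumes
of a convex body; see \cite{Vitale,Mourtada} for its use with nonconvex
sets. For any space $A$ of $p$-negative type, $w_p(A)$ and $W_p(A)$ are
the suprema of $w(B)$ and $W(B)$ over finite $B\subseteq A$. Note that
$w_p(tA)=t^{p/2}w_p(A)$.

\bigskip

\section{Finiteness and growth of magnitude} \label{S:bound}

Two classical estimates will be needed. The first is due to Vitale
\cite{Vitale}, following McMullen \cite{McMullen}, and the second to
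Dudley \cite{Dudley}.

\begin{prop}\label{T:classical}
If $B\subseteq\R^n$ is finite, then $W(B)\le e^{w(B)}$ and
\[
w(B)\le C\int_0^\infty\sqrt{\log N\bigl((B,\norm{\cdot}),u\bigr)}\,du,
\]
where $C$ is an absolute constant.
\end{prop}

For a measure $\nu$ on a finite set $B\subseteq\R^n$ and $s>0$, consider
the positive definite quadratic form
\[
Q_s(\nu)=\sum_{x,y}e^{-s\norm{x-y}^2}\nu(x)\nu(y).
\]
The function $e^{-u^\alpha}$ is the Laplace transform of a probability
density $\sigma$ on $(0,\infty)$, the one-sided stable density. It is
continuous, bounded and strictly positive, and $s^{1+\alpha}\sigma(s)$
has a finite positive limit as $s\to\infty$; see
\cite[Chapter 2]{Zolotarev}. Hence
\begin{equation}\label{E:mixture}
Z(\nu)=\int_0^\infty Q_s(\nu)\sigma(s)\,ds,
\end{equation}
where
\begin{equation}\label{E:sigma}
\sigma(s)\le C_ps^{-1-\alpha}\ \text{ for } s>0,
\qquad
\sigma(s)\ge c_ps^{-1-\alpha}\ \text{ for } s\ge 1/8.
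\end{equation}
The density $\sigma$ is extremely small near $0$, so lower bounds for $Z$
have to avoid small values of $s$. They will be expressed through
\[
\En_j(\nu)=\int_{1/8}^\infty Q_{4^js}(\nu)\,s^{-5/2}\,ds,
\qquad j=0,1,2,\dotsc.
\]

\begin{lemma}\label{T:scales}
For every $\nu$, $\sum_{j\ge0}4^{-\alpha j}\En_j(\nu)\le C_pZ(\nu)$.
\end{lemma}

\begin{proof}
After a change of variables the sum equals
\[
\int_{1/8}^\infty Q_s(\nu)s^{-5/2}
\sum_{j\ge0,\ 4^j\le8s}4^{(3/2-\alpha)j}\,ds
\le C\int_{1/8}^\infty Q_s(\nu)s^{-1-\alpha}\,ds.
\]
Now apply \eqref{E:mixture} and \eqref{E:sigma}.
\end{proof}

\medskip

The basic device of this paper is to represent a point $x$ by a function
on the region under the graph of $\gamma_x$. Such regions are familiar
from the construction of max-stable processes (cf.\ \cite{BR}). Let
\[
\phi(u)=2\log(1/u)-\tfrac12\log^2(1/u)\quad\text{for }0<u\le1,
\qquad \phi(u)=0\quad\text{for }u>1.
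\]
For $\operatorname{Re}\omega>0$ its Mellin transform is
\[
M(\omega)=\int_0^\infty\phi(u)u^{\omega-1}\,du=\frac{2\omega-1}{\omega^3}.
\]
On $\Omega=\R^n\times(0,\infty)$, with Lebesgue measure, define
\[
\Phi_x(v,u)=\phi\bigl(u/\gamma_x(v)\bigr),
\qquad \Phi_\nu=\sum_x\nu(x)\Phi_x.
\]

\begin{lemma}\label{T:lift}
Let $x,y\in\R^n$.
\begin{enumerate}
\item \label{I:mass} $\Phi_x(v,u)=0$ for $u>\gamma_x(v)$, and
  $\int_0^\infty\Phi_x(v,u)\,du=\gamma_x(v)$.
\item \label{I:gauss} For $0\le\zeta<1/2$,
  \[
  \int_\Omega\Phi_x(v,u)\bigl(\gamma_y(v)/u\bigr)^\zeta\,du\,dv
  =M(1-\zeta)\,e^{-\zeta(1-\zeta)\norm{x-y}^2/2}.
  \]
\item \label{I:inner} Let $\eta(s)=\sqrt{2s-1/4}\,/(2\pi s^3)$ for
  $s\ge1/8$, and $\eta(s)=0$ otherwise. Then
  \[
  \int_\Omega\Phi_x\Phi_y=\int_0^\infty e^{-s\norm{x-y}^2}\eta(s)\,ds.
  \]
  In particular $\int_\Omega\Phi_\nu^2\le\En_0(\nu)$.
\end{enumerate}
\end{lemma}

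\begin{proof}
A change of variables and the Gaussian moment generating function give
\[
\int_0^\infty\Phi_x(v,u)u^{\omega-1}\,du=M(\omega)\gamma_x(v)^\omega,
\qquad
\int_{\R^n}\gamma_x^\omega\gamma_y^{1-\omega}
=e^{-\omega(1-\omega)\norm{x-y}^2/2}.
\]
The choices $\omega=1$ and $\omega=1-\zeta$ prove (\ref{I:mass}) and
(\ref{I:gauss}). By Plancherel's theorem for the Mellin transform and
Fubini's theorem,
\begin{align*}
\int_\Omega\Phi_x\Phi_y
&=\frac1{2\pi}\int_\R\abs{M(\tfrac12+i\xi)}^2
  \int_{\R^n}\gamma_x^{1/2+i\xi}\gamma_y^{1/2-i\xi}\,dv\,d\xi\\
&=\frac1{2\pi}\int_\R\frac{4\xi^2}{(1/4+\xi^2)^3}\,
  e^{-(1/4+\xi^2)\norm{x-y}^2/2}\,d\xi.
\end{align*}
The substitution $s=(1/4+\xi^2)/2$ gives the formula in (\ref{I:inner}).
The last claim follows since $\eta(s)\le s^{-5/2}$.
\end{proof}

\medskip

The point of part (\ref{I:inner}) is that $\eta$ is independent of $n$
and vanishes near $0$.

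\begin{thm}\label{T:Wills}
For each $p>1$ there is a constant $C_p$ such that, if $A$ is a compact
metric space of $p$-negative type and $A=A_1\cup\dots\cup A_N$, then
\[
\abs{A}\le C_pW_p(A)\le C_p\sum_{i=1}^N e^{w_p(A_i)}.
\]
\end{thm}

\begin{proof}
Let $\nu$ be a measure on a finite set $B\subseteq A$. By Lemma
\ref{T:lift} (\ref{I:mass}), $\Phi_\nu$ has integral $\nu(B)$ and vanishes
outside $\{(v,u)\mid u\le\max_{x\in B}\gamma_x(v)\}$, a set of measure
$W(B)$. The Cauchy--Schwarz inequality, Lemma \ref{T:lift}
(\ref{I:inner}) and Lemma \ref{T:scales} give
\[
\nu(B)^2\le W(B)\int_\Omega\Phi_\nu^2\le W(B)\En_0(\nu)\le C_pW(B)Z(\nu).
\]
This proves the first inequality. The integral defining $W$ shows that
$W(B)\le\sum_iW(B\cap A_i)$, with empty pieces omitted, so the second
follows from Proposition \ref{T:classical}.
\end{proof}

\medskip

The second inequality, which bounds a Wills functional by means of a
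covering and local widths, follows Mourtada \cite{Mourtada}. For $p=2$
and $N=1$, a bound on magnitude in terms of Gaussian width was obtained
in \cite{M20} by approximation in $\ell_1^n$. The freedom to cut $A$ into
pieces is what gives the correct growth rate below.

\begin{cor}\label{T:entropy}
If $A$ is a compact space of $p$-negative type, then for all $t,\eps>0$,
\[
\abs{tA}\le C_pN(A,\eps)
\exp\left(C_pt^{p/2}\int_0^\eps\sqrt{\log N(A,u)}\,u^{p/2-1}\,du\right).
\]
In particular, if $\log N(A,\eps)=O(\eps^{-r})$ as $\eps\to0$ for some
$r<p$, then $\abs{tA}<\infty$ for every $t$.
\end{cor}

\begin{proof}
Cover $A$ by $N(A,\eps)$ subsets $A_i$ of diameter at most $\eps$. In
terms of $d$, Dudley's inequality reads
\begin{equation}\label{E:Dudley}
w_p(A_i)\le C_p\int_0^\eps\sqrt{\log N(A_i,u)}\,u^{p/2-1}\,du.
\end{equation}
Since $N(A_i,u)\le N(A,u)$, it remains to apply Theorem \ref{T:Wills} to
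$tA$.
\end{proof}

\medskip

The next result was proved for subsets of $\ell_2^n$ in
\cite[Corollary 7.4]{M15}. The lower bound in its proof is the argument
of \cite[Theorem 7.1]{M15}.

\begin{cor}\label{T:dimension}
The upper magnitude dimension of a compact space of $p$-negative type
equals its upper Minkowski dimension. If this common value is finite,
then the lower magnitude dimension equals the lower Minkowski dimension.
\end{cor}

\begin{proof}
A maximal $\eps$-separated subset of $A$ has at least $N(A,2\eps)$
points. The uniform probability measure on it shows that
\[
\frac1{\abs{tA}}\le\frac1{N(A,2\eps)}+e^{-t\eps}.
\]
Take $\eps=(\log t)^2/t$. Then $\log(1/\eps)/\log t\to1$, and $e^{-t\eps}$
decays faster than every power of $t$. So each magnitude dimension is at
least the corresponding Minkowski dimension.

If the upper Minkowski dimension is finite, then
$\log N(A,u)=O(\log(1/u))$. Corollary \ref{T:entropy} with $\eps=1/t$ now
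gives $\log\abs{tA}\le\log N(A,1/t)+O(\sqrt{\log t})$, which proves both
reverse inequalities.
\end{proof}

\begin{cor}\label{T:doubling}
If $A$ is a compact $K$-doubling space of $p$-negative type, then for
every $t>0$,
\[
c_KN(A,1/t)\le\abs{tA}_+\le\abs{tA}\le C_pe^{C_p\sqrt{\log K}}N(A,1/t).
\]
\end{cor}

\begin{proof}
The hypotheses are invariant under dilation, so let $t=1$. If
$A_i\subseteq A$ has diameter at most $1$, then
$N(A_i,u)\le K^{1+\log_2(1/u)}$ for $u\le1$. By \eqref{E:Dudley},
$w_p(A_i)\le C_p\sqrt{\log K}$, and Theorem \ref{T:Wills} gives the upper
bound. A maximal $\frac12$-separated set $S$ has at least $N(A,1)$
points, and $\sum_{y\in S}e^{-d(x,y)}\le C_K$ for each $x\in S$. Counting
measure on $S$ gives the lower bound.
\end{proof}

\medskip

Corollary \ref{T:doubling} replaces the growth bound of
\cite[Theorem 4.4]{M13} by a two-sided estimate for every space
considered there, except $\ell_q^n$ itself with $q\le1$. In that case the
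same estimate, with constants depending on $q$ and $n$, follows from the
polynomial lower bound on the Fourier transform of $e^{-d(x,0)}$ in
\cite[Lemma 4.1]{M13}. Indeed, for a fixed $\psi\in C_c^\infty(\R^n)$ with
integral $1$,
\[
\nu(A)^2\le\vol(A+\supp\psi)\int_{\R^n}(\nu*\psi)^2\le CN(A,1)Z(\nu).
\]

\bigskip

\section{Continuity of magnitude} \label{S:cont}

Upper semicontinuity will be proved by moving a measure onto a separated
set while hardly increasing $Z$. Since the total variation of the
measure is not controlled, the error has to be estimated by $Z$ itself.
Lemma \ref{T:one-scale} does this at a single scale, and Lemma
\ref{T:many-scales} lets the scale vary from place to place. In a fixed
Euclidean space the problem is closely related to the spectral synthesis
theorems of Hedberg and Netrusov \cite[Chapters 9 and 10]{AH}. Those
theorems suggested the threshold $p-1$, but they are not used here.

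In both lemmas, $B\subseteq\R^n$ is a finite set which is $K$-doubling
for the Euclidean metric, and balls and separation also refer to that
metric. No constant depends on $n$ or on the cardinality of $B$.
Nelson's hypercontractive inequality \cite{Nelson} will be used in the
form
\begin{equation}\label{E:Nelson}
\Bigl\Vert\sum_ic_ie^{\inprod{g}{y_i}-\norm{y_i}^2/2}\Bigr\Vert_{L_4}^2
\le\Bigl\Vert\sum_ic_ie^{\sqrt3\inprod{g}{y_i}-3\norm{y_i}^2/2}
\Bigr\Vert_{L_2}^2
=\sum_{i,j}c_ic_je^{3\inprod{y_i}{y_j}}.
\end{equation}

Let $S$ be a maximal $1$-separated subset of $B$, and let
$\pi\colon\R^n\to S$ be a measurable nearest point map. Given a
measurable $q\colon\R^n\to[0,1]$ and a measure $\nu$ on $B$, define a
function $\chi$ on $B$ and a measure $\nu^q$ on $S$ by
\[
\chi(x)=\int_{\R^n}q\gamma_x,
\qquad
\nu^q(y)=\sum_x\nu(x)\int_{\{\pi=y\}}q\gamma_x.
\]
The measures $\nu^q$ and $\chi\nu$ have the same total mass.

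\begin{lemma}\label{T:one-scale}
There is a constant $C$, depending only on $K$, such that
\begin{enumerate}
\item \label{I:high} $Q_s(\nu^q)\le C\En_0(\nu)$ for $s\ge1/256$, and
\item \label{I:low} $Q_s(\chi\nu-\nu^q)\le Cs\,m(s)\En_0(\nu)$ for
  $0<s\le1/64$, where
  \[
  m(s)=\max_{y\in S}\sum_{z\in S}\chi(z)^{1/4}e^{-s\norm{y-z}^2/2}.
  \]
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $B_z=\{x\in B\mid\norm{x-z}\le1\}$, $z\in S$, cover $B$. Put
\[
R_z=\max_{x\in B_z}\gamma_x/\gamma_z\ge1,
\qquad
U_z=\{(v,u)\in\Omega\mid u\le R_z(v)\gamma_z(v)\}.
\]
Thus $\Phi_x$ vanishes outside $U_z$ when $x\in B_z$. Write $\E_z$ and
$\Prob_z$ for integration against the density $\gamma_z$. By Proposition
\ref{T:classical} and the doubling condition,
\begin{equation}\label{E:R}
\E_zR_z^4\le e^6\,W(\{4x\mid x\in B_z\})\le e^{6+4w(B_z)}\le C.
\end{equation}
If $\pi(z+g)=y$ then $\inprod{g}{y-z}\ge\norm{y-z}^2/2$, and so
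\begin{equation}\label{E:pi}
\Prob_z(\pi=y)\le e^{-\norm{y-z}^2/8}\qquad(y,z\in S).
\end{equation}

The number $\nu^q(y)$ is the integral of $q\Phi_\nu$ over
$\{\pi(v)=y\}\cap\bigcup_zU_z$. As $y$ varies these sets are disjoint,
and by \eqref{E:R} and \eqref{E:pi} each has measure at most
\[
\sum_z\E_z\bigl[R_z\mathbf 1_{\pi=y}\bigr]
\le C\sum_ze^{-\norm{y-z}^2/16}\le C.
\]
Therefore $\sum_y\nu^q(y)^2\le C\int\Phi_\nu^2\le C\En_0(\nu)$. For
$s\ge1/256$ the matrix $[e^{-s\norm{y-z}^2}]_{y,z\in S}$ has bounded row
sums, which proves (\ref{I:high}).

\medskip

For (\ref{I:low}), let $\mu=\chi\nu-\nu^q$ and
$f(x)=\sum_y\mu(y)e^{-s\norm{x-y}^2}$. Choose $\zeta\in(0,4s]$ with
$\zeta(1-\zeta)=2s$, and set $\lambda=1/M(1-\zeta)=1+O(\zeta)$. By Lemma
\ref{T:lift} (\ref{I:gauss}), the function
\[
F(v,u)=\lambda\sum_y\mu(y)\bigl(\gamma_y(v)/u\bigr)^\zeta
\]
satisfies $\int_\Omega\Phi_xF=f(x)$. On $\Omega\times\Omega$ define
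\[
\Psi=\sum_x\nu(x)\,\Phi_x\otimes\Phi_x,
\qquad
G(v,u,v',u')=q(v)\bigl(F(v',u')-f(\pi(v))\bigr).
\]
Then
\[
\int\Psi G=\sum_x\chi(x)\nu(x)f(x)-\sum_y\nu^q(y)f(y)=Q_s(\mu).
\]
By Lemma \ref{T:lift} (\ref{I:inner}),
$\int\Psi^2=\int Q_t(\nu)(\eta*\eta)(t)\,dt$. This is at most
$C\En_0(\nu)$, because $\eta*\eta$ vanishes on $(0,1/4)$ and is at most
$2(t/2)^{-5/2}\int\eta$. Since $\Psi$ vanishes outside
$\bigcup_zU_z\times U_z$,
\begin{equation}\label{E:localize}
Q_s(\mu)^2\le C\En_0(\nu)\sum_{z\in S}\int_{U_z\times U_z}G^2.
\end{equation}

To estimate the term belonging to $z$, translate so that $z=0$ and put
\[
b_k=\frac1{k!}\Bigl\Vert\sum_y\mu(y)e^{-s\norm{y}^2}y^{\otimes k}\Bigr\Vert^2,
\qquad
H_z=\sum_{k\ge0}s^kb_k.
\]
Then $f(0)^2=b_0\le H_z$. Expanding $e^{2s\inprod{x}{y}}$ in a power
series gives
\[
\abs{e^{s\norm{x}^2}f(x)-f(0)}
\le\sum_{k\ge1}\frac{(2s\norm{x})^k}{\sqrt{k!}}\sqrt{b_k}
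\le\bigl(e^{4s\norm{x}^2}-1\bigr)^{1/2}H_z^{1/2}.
\]
It follows that $(f(x)-f(0))^2\le10sH_z\norm{x}^2e^{2s\norm{x}^2}$. Since
$4s\le1/16$, \eqref{E:pi} implies
\begin{equation}\label{E:f-pi}
\E_z\bigl(f(\pi)-f(z)\bigr)^4\le Cs^2H_z^2.
\end{equation}

Next let $Y=\sum_y\mu(y)(\gamma_y/\gamma_0)^\zeta$, so that
\[
Y(g)-f(0)=\sum_y\mu(y)e^{-s\norm{y}^2}
\bigl(e^{\inprod{g}{\zeta y}-\norm{\zeta y}^2/2}-1\bigr).
\]
By \eqref{E:Nelson}, and since $3\zeta^2\le48s^2$ and $48s\le1$,
\[
\bigl(\E_z(Y-f(z))^4\bigr)^{1/2}\le\sum_{k\ge1}(3\zeta^2)^kb_k\le48sH_z.
\]
Substitute $u=t\gamma_z(v)$, and use $\zeta\le1/16$ together with
$\abs{\lambda t^{-\zeta}-1}\le C\zeta(1+\abs{\log t})(1+t^{-\zeta})$. With
\eqref{E:R} this gives
\begin{equation}\label{E:F}
\begin{split}
\int_{U_z}\bigl(F-f(z)\bigr)^2
&=\E_z\int_0^{R_z}\bigl(\lambda t^{-\zeta}Y-f(z)\bigr)^2\,dt\\
&\le C\,\E_z\bigl[R_z(Y-f(z))^2\bigr]+C\zeta^2f(z)^2\,\E_zR_z^2
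\le CsH_z.
\end{split}
\end{equation}
Now $q^2\le q$ and $\E_zq^4\le\chi(z)$. H\"older's inequality,
\eqref{E:R}, \eqref{E:f-pi} and \eqref{E:F} therefore yield
\begin{equation}\label{E:G}
\begin{split}
\int_{U_z\times U_z}G^2
&\le2\,\E_z[qR_z]\int_{U_z}\bigl(F-f(z)\bigr)^2
+2\,\E_z[R_z]\,\E_z\bigl[qR_z(f(\pi)-f(z))^2\bigr]\\
&\le Cs\,\chi(z)^{1/4}H_z.
\end{split}
\end{equation}

It remains to sum over $z$. Choose vectors $e_x$, $x\in B$, with
$\inprod{e_x}{e_y}=e^{-s\norm{x-y}^2/2}$, and let $T$ be the operator
$\sum_y\mu(y)\,e_y\otimes e_y$. Its squared Hilbert--Schmidt norm is
$Q_s(\mu)$, and summing the series for $H_z$ shows that
\[
H_z=\sum_{y,y'}\mu(y)\mu(y')
\inprod{e_y}{e_z}\inprod{e_{y'}}{e_z}\inprod{e_y}{e_{y'}}=\norm{Te_z}^2.
\]
The positive operator $\sum_{z\in S}\chi(z)^{1/4}e_z\otimes e_z$ has the
same nonzero eigenvalues as the matrix
$[\chi(z)^{1/4}\inprod{e_y}{e_z}]_{y,z\in S}$, so its norm is at most
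$m(s)$. Hence $\sum_z\chi(z)^{1/4}H_z\le m(s)Q_s(\mu)$. Together with
\eqref{E:localize} and \eqref{E:G}, this proves (\ref{I:low}).
\end{proof}

\medskip

Fix $D$ with $0<D<2-2\alpha$. Consider a finite cover of $B$ by closed
balls with centers $y_i\in B$ and radii $r_i\in\{2^k\mid k\in\Z\}$. Call
it \dfn{sparse} if, whenever $r\le R$, each ball of radius $R$ centered
in $B$ contains at most $(16R/r)^D$ of the centers $y_i$ with $r_i=r$.

\begin{lemma}\label{T:many-scales}
Suppose that $B$ has a sparse cover with radii in $[2^{-b},2^{-a}]$,
where $0\le a\le b$ are integers. For every measure $\nu$ on $B$ there is
a measure $\nu'$ on $B$, with $2^{-b}$-separated support, such that
$\nu'(B)=\nu(B)$ and
\[
Z(\nu')^{1/2}\le Z(\nu)^{1/2}
+C\Bigl(\sum_{j=a}^b4^{-\alpha j}\En_j(\nu)\Bigr)^{1/2}.
\]
Here $C$ depends only on $p$, $K$ and $D$.
\end{lemma}

\begin{proof}
Choose $S_a\subseteq\dots\subseteq S_b\subseteq B$, where $S_j$ is a
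maximal $2^{-j}$-separated set, with nearest point map $\pi_j$. Let
$g_a,\dotsc,g_b$ be independent standard Gaussian vectors. For $x\in B$
define
\[
V_b=x+2^{-b}g_b,\qquad V_{j-1}=V_j+\sqrt3\,2^{-j}g_{j-1},
\qquad X_j=\pi_j(V_j).
\]
Then $V_j$ is distributed as $x+2^{-j}g$, and
\begin{equation}\label{E:accuracy}
\Prob\bigl(2^j\norm{X_j-x}\ge t\bigr)\le Ce^{-ct^2}.
\end{equation}
To see this, pick $z\in S_j$ with $\norm{x-z}\le2^{-j}$. If $X_j=y\neq z$,
then the component of $2^j(V_j-x)$ in the direction of $y-z$ is at least
$2^j\norm{y-z}/2-1$. Summing the Gaussian tail bound over $y$ gives
\eqref{E:accuracy}.

Let $\tau$ be the least $j\in[a,b]$ such that
\begin{equation}\label{E:stop}
\norm{X_j-y_i}\le r_i+\sqrt{2^{-j}r_i}
\quad\text{for some $i$ with $r_i\ge2^{-j}$}.
\end{equation}
This condition holds for $j=b$, since the balls cover $B$. Put
$\chi_j(x)=\Prob(\tau=j)$ and $\chi_{<j}(x)=\Prob(\tau<j)$, so that
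$\sum_j\chi_j=1$. The event $\{\tau=j\}$ is determined by $V_j$ and by
$g_a,\dotsc,g_{j-1}$, which are independent of $V_j$. Hence
$\chi_j(x)=\E\,q_j(x+2^{-j}g)$ for a measurable
$q_j\colon\R^n\to[0,1]$ which does not depend on $x$. The function
$\chi_{<j}$ has a representation of the same form. Thus Lemma
\ref{T:one-scale} applies to both after $\R^n$ is dilated by $2^j$. Let
$\nu_j$ be the measure on $S_j$ which it associates with $q_j$, and let
$\nu'=\sum_j\nu_j$. This measure is supported on $S_b$ and has the same
mass as $\nu$.

\medskip

To estimate the quantity $m(s)$ associated with $\chi_j$, fix $j$ and let
\[
h(x)=2^j\min\{r_i+\norm{x-y_i}\mid r_i\ge2^{-j}\}\in[1,\infty].
\]
Let $\Delta=2^j\max\{\norm{X_j-x},\norm{X_{j-1}-x}\}$, omitting the second
entry if $j=a$. Suppose that $\tau=j$, and let $i$ be as in
\eqref{E:stop}. Either $r_i=2^{-j}$, or else $j>a$ and the inequality in
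\eqref{E:stop} failed for this $i$ at step $j-1$. In the latter case
$(\sqrt2-1)\sqrt{2^jr_i}\le2\Delta$. In both cases
$2^jr_i\le C(1+\Delta^2)$ and $\norm{x-y_i}\le2^{-j}\Delta+2r_i$, so
$h(x)\le C(1+\Delta^2)$. By \eqref{E:accuracy},
\[
\chi_j(x)\le Ce^{-ch(x)}.
\]

Let $y\in S_j$ and $R,k\ge1$. Suppose that $z\in S_j$ satisfies
$\norm{z-y}\le R2^{-j}$ and $h(z)\le k$. Then $z$ is within $k2^{-j}$ of a
center $y_i$ with $2^{-j}\le r_i\le k2^{-j}$ and
$\norm{y_i-y}\le(R+k)2^{-j}$. By sparseness, summed over the possible
radii, there are at most $C(R+k)^D$ such centers. Each accounts for at
most $Ck^{\log_2K}$ points $z$. Summing over integers $k\ge1$ gives
\[
\sum_{z\in S_j,\ \norm{z-y}\le R2^{-j}}\chi_j(z)^{1/4}\le CR^D.
\]
After the dilation, therefore, $m(s)\le Cs^{-D/2}$ for $s\le1$. For
$\chi_{<j}$, the doubling condition alone gives $m(s)\le C$ for
$s\ge1/256$.

\medskip

Write $s_j=4^j/64$ and $\En_j=\En_j(\nu)$. Lemma \ref{T:one-scale} now
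gives
\begin{align*}
Q_s(\chi_j\nu-\nu_j)&\le C(4^{-j}s)^{1-D/2}\En_j &&\text{for } s\le s_j,\\
Q_s(\nu_j)&\le C\En_j &&\text{for } s\ge s_{j-1},\\
Q_s(\chi_{<j}\nu)&\le C\En_j &&\text{for } s_{j-1}\le s\le s_j.
\end{align*}
The last line uses both parts of that lemma. For each $k\in[a,b]$,
\[
\nu'=\nu-\sum_{j\ge k}(\chi_j\nu-\nu_j)-\chi_{<k}\nu+\sum_{j<k}\nu_j.
\]
If $s\le s_b$, use this identity with the least $k\in[a,b]$ such that
$s\le s_k$; the last two terms vanish when $k=a$. If $s>s_b$, use
$\nu'=\sum_j\nu_j$. The triangle inequality for $Q_s^{1/2}$ shows that,
for every $s>0$,
\[
Q_s(\nu')^{1/2}\le Q_s(\nu)^{1/2}
+C\sum_{j=a}^b\min\{1,4^{-j}s\}^{(2-D)/4}\En_j^{1/2}.
\]
Take norms in $L_2(\sigma(s)\,ds)$. By \eqref{E:sigma} the interval
$[4^k,4^{k+1}]$ has measure at most $C4^{-\alpha k}$ for each $k\in\Z$. So
the squared norm of the last sum is at most
\[
C\sum_{k\in\Z}\Bigl(\sum_{j=a}^b\theta_{k-j}\,2^{-\alpha j}\En_j^{1/2}\Bigr)^2,
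\qquad
\theta_l=2^{-\alpha l}\min\{1,2^l\}^{1-D/2}.
\]
Since $0<\alpha<1-D/2$, the sequence $(\theta_l)_{l\in\Z}$ is summable.
Young's convolution inequality and \eqref{E:mixture} complete the proof.
\end{proof}

\medskip

Sparse covers will be obtained by minimizing $\sum r_i^D$, a standard
device in the study of Hausdorff content.

\begin{thm}\label{T:cont}
Let $p>1$, and let $A,A_1,A_2,\dotsc$ be compact $K$-doubling metric
spaces of $p$-negative type such that $A_k\to A$ in the Gromov--Hausdorff
distance. If $A$ has Hausdorff dimension less than $p-1$, then
$\abs{A_k}\to\abs{A}$.
\end{thm}

\begin{proof}
By lower semicontinuity \cite[Theorem 2.6]{M13}, it suffices to prove
that $\limsup\abs{A_k}\le\abs{A}$. All these magnitudes are finite by
Corollary \ref{T:doubling}. Choose finite $(1/k)$-dense sets
$B_k\subseteq A_k$ with $\abs{B_k}\ge\abs{A_k}-1/k$. For the rest of the
proof, balls and separation refer to the metric $\rho=d^{p/2}$. In this
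metric each $B_k$ is $K^2$-doubling, $B_k\to A$, and $A$ has Hausdorff
dimension less than $2(p-1)/p=2-2\alpha$. Fix $D$ strictly between that
dimension and $2-2\alpha$.

We claim that for each $a\ge0$ there is a $b\ge a$ such that, for all
large $k$, $B_k$ has a sparse cover with radii in $[2^{-b},2^{-a}]$. By
the choice of $D$ and compactness, $A$ has a finite cover by balls with
dyadic radii such that $\sum r_i^D\le2^{-(a+1)D}$. Let $r_0$ be the
smallest radius. Among finite covers of $A$ by balls with dyadic radii at
least $r_0$, choose one which minimizes $\sum r_i^D$. This is possible
because the sum takes only finitely many values below any bound. The
radii of this cover are at most $2^{-a-1}$.

Suppose that a ball of radius $R\ge r$ contains $L$ centers with $r_i=r$.
Those $L$ balls could be replaced by one ball of dyadic radius in
$[2R,4R)$, so minimality gives $L\le(4R/r)^D$. For large $k$ there is a
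correspondence between $A$ and $B_k$ which changes distances by at most
$r_0$. Transfer the centers to $B_k$ and double the radii. The new balls
cover $B_k$, and a ball of radius $R\ge2r$ contains at most $(8R/r)^D$
centers of balls of radius $2r$. This proves the claim.

Given $J\ge1$, apply the claim repeatedly to obtain disjoint ranges
$a_1\le b_1<a_2\le\dots<a_J\le b_J$. Let $k$ be large, and let $\nu$ be a
measure attaining the supremum which defines $\abs{B_k}$. By Lemma
\ref{T:scales}, one of the ranges satisfies
\[
\sum_{j=a_l}^{b_l}4^{-\alpha j}\En_j(\nu)\le\frac{C_p}{J}Z(\nu).
\]
Lemma \ref{T:many-scales} then provides a $2^{-b_J}$-separated set
$F_k\subseteq B_k$ such that
\[
\abs{B_k}\le\bigl(1+CJ^{-1/2}\bigr)^2\abs{F_k},
\]
where $C$ is independent of $J$ and $k$.

The sets $F_k$ are uniformly separated and have bounded cardinality. So
every subsequence has a further subsequence along which their distance
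matrices converge to that of a finite set $F\subseteq A$. The magnitude
of a finite positive definite space is the sum of the entries of the
inverse of $[e^{-d(x,y)}]$. Hence $\abs{F_k}\to\abs{F}\le\abs{A}$ along
that subsequence. Thus $\limsup\abs{B_k}\le(1+CJ^{-1/2})^2\abs{A}$, and
$J$ is arbitrary.
\end{proof}

\medskip

Finite-dimensional normed spaces are doubling, so the following is a
special case.

\begin{cor}\label{T:cont-Lp}
Let $E$ be a finite-dimensional subspace of $L_p$, where $1<p\le2$. On
the compact subsets of $E$, with the Hausdorff distance, magnitude is
continuous at every set of Hausdorff dimension less than $p-1$.
\end{cor}

\bigskip

\section{Examples and counterexamples} \label{S:examples}

\subsection{A convex set of finite magnitude} ~

Let $E$ be a finite-dimensional subspace of $L_1$. Up to normalization,
the first Holmes--Thompson intrinsic volume $\mu_1^E$ is the unique even,
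continuous, translation-invariant, $1$-homogeneous valuation on compact
convex subsets of $E$ which assigns to each segment its length
\cite[Proposition 1.1]{M23}. For a compact convex $A\subseteq L_1$, let
$\mu_1(A)$ be the supremum of the corresponding quantities for the
finite-dimensional sections of $A$. Meckes proved that $\mu_1(A)<\infty$
implies $\abs{A}<\infty$, and conjectured the converse
\cite[Corollary 1.4 and Conjecture 1.5]{M23}. The conjecture was
motivated by the simplices in $\ell_1$ studied in \cite{LM23}. Similar
simplices in $\ell_p$ refute it.

\begin{thm}\label{T:convex}
There is a compact convex set $A\subseteq L_1$ such that
$\mu_1(A)=\infty$ and $\abs{tA}<\infty$ for every $t>0$.
\end{thm}

\begin{proof}
Fix $1<p<2$ and let
\[
A=\Bigl\{x\in\ell_p\Bigm| x_k\ge0,\ \sum_{k\ge1}k^{1/p}x_k\le1\Bigr\}.
\]
This is the closed convex hull of the null sequence $k^{-1/p}e_k$, so it
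is compact. Let $\xi_k$ be independent symmetric $p$-stable random
variables with $\E\abs{\xi_k}=1$. The map $x\mapsto\sum x_k\xi_k$ is a
linear isometric embedding of $\ell_p$ in $L_1$.

By the characterization above, $\mu_1^{\ell_p^n}(P)$ is a fixed multiple
of $\E\max_{x\in P}\sum x_k\xi_k$. The coordinate sections of $A$
therefore give
\[
\mu_1(A)\ge c\,\E\sup_kk^{-1/p}\max\{\xi_k,0\}.
\]
Since $\Prob(\xi_k>u)\sim c\,u^{-p}$ as $u\to\infty$, the series
$\sum_k\Prob(\xi_k>uk^{1/p})$ diverges for every $u$. By the
Borel--Cantelli lemma the supremum is almost surely infinite, so
$\mu_1(A)=\infty$.

Now let $Y_k$ be independent fractional Brownian motions with $Y_k(0)=0$
and $\E(Y_k(s)-Y_k(t))^2=\abs{s-t}^p$. The Gaussian process
$X_x=\sum_kY_k(x_k)$ satisfies $\E(X_x-X_y)^2=d(x,y)^p$. Hence
$w(B)=\E\max_{x\in B}X_x$ for finite $B\subseteq A$. For $x\in A$,
\[
X_x\le1+\sum_k\sup_{t\ge0}\bigl(Y_k(t)-k^{1/p}t\bigr).
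\]
By self-similarity, the $k$th supremum has mean
$k^{-1/(2-p)}\,\E\sup_{t\ge0}(Y_1(t)-t)$. With $Y^*=\sup_{[0,1]}Y_1$, the
last expectation is at most
\[
\E Y^*+\sum_{j\ge1}\E\max\{2^{jp/2}Y^*-2^{j-1},0\}.
\]
This is finite because $Y^*$ has Gaussian tails and $p<2$. Since $p>1$,
the series $\sum_kk^{-1/(2-p)}$ converges. Thus $w_p(A)<\infty$, and
Theorem \ref{T:Wills} gives
$\abs{tA}\le C_p\exp(t^{p/2}w_p(A))<\infty$.
\end{proof}

\medskip

This construction does not decide the conjecture for convex subsets of a
Hilbert space.

\bigskip

\subsection{Optimality of the hypotheses} ~

The first example shows that the exponent $p$ in Corollary
\ref{T:entropy} cannot be increased. It includes a compact subset of
Hilbert space with infinite magnitude.

\begin{prop}\label{T:Hamming}
For $1<p\le2$ there is a countable compact set $A\subseteq\ell_p$ such
that $\log N(A,\eps)=O\bigl(\eps^{-p}\log^2(1/\eps)\bigr)$ and
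$\abs{tA}=\infty$ for every $t>0$.
\end{prop}

\begin{proof}
Let $k\ge2$ and $n=k^2$. Let $H_k\subseteq\{0,1\}^n\subseteq\ell_p$
consist of the vectors with at most $k$ nonzero entries. Define a
polynomial $P$ of degree $k$ by
\[
P(n\sin^2\vartheta)=\frac{\sin((2k+1)\vartheta)}{(2k+1)\sin\vartheta}.
\]
Then $P(0)=1$, and $P(j)^2\le1/(4j)\le1/(1+j)$ for $1\le j\le n$. For
$\xi\in\{\pm1\}^n$ let $j(\xi)=\sum_i(1-\xi_i)/2$. The multilinear
expansion
\[
P(j(\xi))=\sum_{x\in H_k}\nu(x)\prod_i\xi_i^{x_i}
\]
defines a measure $\nu$ of mass $1$. Regard it as a measure on $aH_k$,
where $0<a\le1$.

If the $\xi_i$ are independent random signs with mean $e^{-sa^p}$, then
$Q_s(\nu)=\E P(j(\xi))^2$. Here $j(\xi)$ is binomial with parameters $n$
and $\theta=(1-e^{-sa^p})/2$, so
\[
Q_s(\nu)\le\E\frac1{1+j(\xi)}\le\frac1{n\theta}
\le\frac2n\Bigl(1+\frac1{sa^p}\Bigr).
\]
Moreover $\int s^{-1}\sigma(s)\,ds=\int_0^\infty e^{-u^\alpha}du
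=\Gamma(p+1)\le2$. By \eqref{E:mixture}, $\abs{aH_k}\ge k^2a^p/6$.

Let $a_k^p=(\log k)/k^2$ and $A=\bigcup_{k\ge2}a_kH_k$. Then
$\abs{tA}\ge t^p(\log k)/6$ for all large $k$. The set $a_kH_k$ has at most
$(k^2+1)^k$ points, all within $((\log k)/k)^{1/p}$ of the origin. Hence
$A$ is compact, and $N(A,\eps)\le1+k(k^2+1)^k$ for some
$k=O(\eps^{-p}\log(1/\eps))$.
\end{proof}

\medskip

The spaces $a_kH_k$ converge to a point while their magnitudes tend to
infinity, so the doubling hypothesis cannot be dropped from Theorem
\ref{T:cont}. The next example shows that the bound on the dimension
cannot be increased.

\begin{prop}\label{T:threshold}
Let $p>1$ and $D>p-1$. For some $K$ there are compact $K$-doubling spaces
$A_k\to A$ of $p$-negative type such that $A$ has Hausdorff dimension $D$
and $\liminf\abs{A_k}>\abs{A}$.
\end{prop}

\begin{proof}
Let $\theta=2^{-1/D}$, so that $2\theta^{p-1}>1$, and fix an integer
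$L>\theta^{-2p}$. Equip $A=\{0,1\}^\N$ and
$T=\{0,1\}^k\times\{1,\dotsc,L\}^m$ with the ultrametric in which distinct
words with longest common prefix of length $l$ are at distance $\theta^l$.
Then $A$ has Hausdorff dimension $D$. On either space, $1-d^p/2$ is a
positive combination of indicator functions of equivalence relations. So
there are unit vectors $e_x$ in a Hilbert space with
$\norm{e_x-e_y}^2=d(x,y)^p$.

Put $\delta=\theta^{k+m}$ and $\lambda=\delta^{(p+1)/2}$, and let
$\xi_a=(-1)^{a_1+a_2}$ for $a\in\{0,1\}^2$. On $B=T\times\{0,1\}^2$ define
\[
d_B\bigl((x,a),(y,b)\bigr)^p
=\norm{(1+\lambda\xi_a)e_x-(1+\lambda\xi_b)e_y}^2+\delta^p\norm{a-b}^2
=U+V,
\]
where $U=d(x,y)^p$ and
\[
V=(\lambda\xi_a+\lambda\xi_b+\lambda^2\xi_a\xi_b)U
+\lambda^2(\xi_a-\xi_b)^2+\delta^p\norm{a-b}^2.
\]
Compare this with $d_0=(U+\delta^p\norm{a-b}^2)^{1/p}$. The function
$d_0^p$ is a metric, and the nonzero values of $d_0$ are at least
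$\delta$. So $d_0$ satisfies the triangle inequality for three distinct
points with a margin of at least $(2-2^{1/p})\delta$. For distinct
points,
\[
\abs{d_B-d_0}\le d_0^{1-p}\abs{d_B^p-d_0^p}\le9\lambda+4\delta^2=o(\delta).
\]
For large $m$, therefore, $d_B$ is a metric, and it has $p$-negative type
by construction. Its doubling constant is bounded independently of $k$
and $m$, and its Gromov--Hausdorff distance from $A$ is $O(\theta^k)$.

Let $\kappa(u)=e^{-u^\alpha}$, and let $(x,a)$ and $(y,b)$ be independent
uniform points of $B$. The measure with density $1+t\xi_a/\lambda$
relative to the uniform distribution has mass $1$. Its value of $Z$ is
$Z_0+2tZ_1+t^2Z_2$, where
\[
Z_0=\E\,\kappa(U+V),\quad
Z_1=\lambda^{-1}\E\,\xi_a\kappa(U+V),\quad
Z_2=\lambda^{-2}\E\,\xi_a\xi_b\kappa(U+V).
\]
Fix $k\ge1$ and let $m\to\infty$. By the choice of $L$,
$\Prob(U=0)=o(\lambda^2)$ and $\E[U^{\alpha-2};U>0]$ stays bounded. When
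$U>0$ we have $U+V\ge U/2$, so Taylor's theorem gives
\[
\kappa(U+V)=\kappa(U)+\kappa'(U)V
+O\bigl(\lambda^2+\delta^{2p}U^{\alpha-2}\bigr),
\]
with an absolute implied constant. Note that $\delta^{2p}=o(\lambda^2)$.
Averaging over $a$ and $b$ gives $\E[\xi_aV\mid U]=\lambda U$ and
$\E[\xi_a\xi_bV\mid U]=\lambda^2(U-2)$. Since $\Prob(U=1)=1/2$,
\begin{align*}
Z_1&=\E[U\kappa'(U);U>0]+o(1)\le-\frac{\alpha}{2e}+o(1),\\
Z_2&\le2\,\E[U^{\alpha-1};U>0]+C+o(1)
\le2\sum_{l\ge0}(2\theta^{p-1})^{-l}+C+o(1).
\end{align*}
Let $A_k$ be $B$ with $m=m(k)$ sufficiently large. Minimizing over $t$
gives $1/\abs{A_k}\le Z_0-c$, with $c>0$ independent of $k$.

As $k\to\infty$, $Z_0$ tends to $\iint e^{-d}\,d\mu\,d\mu$, where $\mu$ is
the uniform Borel probability measure on $A$. By homogeneity a multiple
of $\mu$ is a weight measure, so this limit is $1/\abs{A}$ by
\cite[Theorem 2.3]{M13}.
\end{proof}

\medskip

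For $p=2$ the threshold is already optimal inside $\ell_2^3$. As in the
shell example of \cite{GGL}, the discontinuity comes from a normal
derivative.

\begin{prop}\label{T:Euclid}
For every $D\in(1,2]$, magnitude on compact subsets of $\ell_2^3$ is
discontinuous at some set of Hausdorff dimension $D$.
\end{prop}

\begin{proof}
Let $z=(0,0,1)$, and let $E\subseteq\R^2\times\{0\}$ be a compact set of
Hausdorff dimension $D$ containing $0$. By Theorem \ref{T:cont}, we may
shrink $E$ so that $\abs{E}<\abs{\{0,z\}}$. Put $A=E\cup\{z\}$ and
$A_\delta=A\cup(E+\delta z)\cup(E-\delta z)$. Choose measures $\nu_j$ of
mass $1$ on $A$ with $Z(\nu_j)\to1/\abs{A}$. Since $\abs{E}<\abs{A}$, the
numbers $\nu_j(z)$ are eventually bounded away from $0$.

By Frostman's lemma, $E$ carries a Borel probability measure $\mu$ with
$I=\iint\norm{x-y}^{-1}d\mu\,d\mu<\infty$. Let $\mu_\pm$ be its translates
by $\pm\delta z$, and let $\mu'=(\mu_+-\mu_-)/(2\delta)$. This measure has
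mass $0$, and
\[
Z(\mu')=\frac1{2\delta^2}\iint
\Bigl(e^{-\norm{x-y}}-e^{-\sqrt{\norm{x-y}^2+4\delta^2}}\Bigr)
\,d\mu(x)\,d\mu(y)\le I.
\]
The potential $\int e^{-\norm{x-y}}\,d\mu'(y)$ vanishes on $E$ by
symmetry. Its value $b_\delta$ at $z$ has a positive limit as
$\delta\to0$. Minimizing $Z(\nu_j+t\mu')$ over $t$ gives
\[
\frac1{\abs{A_\delta}}\le Z(\nu_j)-\frac{\nu_j(z)^2b_\delta^2}{I}.
\]
Hence $\liminf_{\delta\to0}\abs{A_\delta}>\abs{A}$.
\end{proof}

\medskip

The case of Hausdorff dimension exactly $p-1$ is not settled by these
results.

\medskip

Finally, Corollaries \ref{T:entropy}--\ref{T:doubling} all fail for $p=1$,
even for doubling subsets of $\ell_1$. For each $j\ge1$, attach to $[0,1]$
a segment of length $2^{-j}$ at every odd multiple of $2^{-j}$. The result
is a compact metric tree, which embeds isometrically in $\ell_1$. The
distance between two attached segments is at least the length of the
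shorter one. So the tree is bi-Lipschitz equivalent to a planar comb, and
is doubling. By the formula for the magnitude of a one-point union
\cite[Section 2.3]{Leinster}, the vertex set of a finite tree with edge
lengths $l_e$ has magnitude $1+\sum_e\tanh(l_e/2)$. The comb has infinite
total length, so each of its dilates has infinite magnitude. Since the
dilates converge to a point as the scale tends to $0$, continuity also
fails for $p=1$, even at the one-point space.

\end{document}
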